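\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Claim}{Claim}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{claim}{Claim}[subsection]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{definition}{Definition}[subsection]
\newcommand\Sym{\mathrm{Sym}} \newcommand\Alt{\mathrm{Alt}}
\newcommand\Aut{\mathrm{Aut}} \newcommand\GL{\mathrm{GL}}
\newcommand\sgn{\mathrm{sgn}} \newcommand\im{\mathop{\mathrm{im}}}
\newcommand\F{\mathbb F} \newcommand\M{\mathfrak M}
\newcommand\FPO{\mathrm{FP{+}ord}}
\newcommand\e{\varepsilon} \newcommand\g{\gamma} \newcommand\G{\Gamma}
\newcommand\gen[1]{\langle #1\rangle}

\begin{document}
\title{On Group Order Logic and Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
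\maketitle

\begin{abstract}
We prove that group order logic does not capture polynomial time. The
counterexample is a class of multipedes over two prime fields. The main step
is to show that a twist modulo a large prime $q$ can change the order of a
definable permutation group only by a power of $q$.
\end{abstract}

\section{Introduction}

Throughout, groups and structures are finite, vocabularies are relational, and
a class of structures contains every isomorphic copy of its members.

It is not known whether some logic defines exactly the polynomial-time classes
[G]. Fixed-point logic with counting does not [CFI]. Neither does its extension
by matrix rank [L] or by any other linear-algebraic operators over finite
fields [DGL]. A recent preprint [O] shows that choiceless polynomial time with
counting, CPT, fails as well. In each case the missing query asks whether a
system of linear equations is solvable.

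Anatole Dahan proposed a candidate in which solving equations is built in [D1].
His \emph{group order logic} $\FPO$ adds to fixed-point logic an operator for
the order of the group generated by a definable set of permutations. Its
sentences can be evaluated in polynomial time. It contains rank logic and
defines the query of [L]. It also defines the group membership quantifier of
[DGHKP], which subsumes the solvability quantifiers over abelian groups and
rings studied there. Dahan did not expect $\FPO$ to capture polynomial time,
but left the question open; see [D2] for further definability results. We prove
that it does not (Theorem~\ref{main}). At the end of Section~5 we show that it
even misses a class definable in CPT.

Our structures resemble the multipedes of Gurevich and Shelah [GS], whose
terminology we borrow. A multipede
encodes a linear system. Its segments are the unknowns and the feet of a
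segment are the possible values. The system as a whole forbids a symmetry, but
it is so sparse that a few variables never notice. In [GS] the forbidden
symmetry is an exchange of feet, and the system is random. Here the forbidden
symmetry is an odd permutation of a set $I$, and the system is explicit. Thus
our multipede carries a hidden orientation of $I$. We attach two multipedes,
over fields of different characteristic, to the same set $I$ and ask whether
the two orientations agree.

Two characteristics were played against each other in [BG]. The closest
construction is that of Gkantzounis [Gk], who uses two linear systems to impose
opposite parities on a permutation of one index set, and so shows that
cohomological $k$-equivalence does not decide isomorphism. Our structures are
built on the same principle. To apply it to $\FPO$ we must know that a
multipede over $\F_q$ hides its orientation from the part of a group order that
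is prime to $q$. The analogous fact for linear algebra is due to Gr\"adel and
Pakusa [GP] and to Dawar, Gr\"adel and Pakusa [DGP]. We prove it for arbitrary
permutation groups (Theorem~\ref{orders}). That proof occupies Sections~2 and~3
and uses the classification of finite simple groups.

We close this section by recalling the logic. A structure of cardinality $s$ is
given a second sort, the ordered set of numbers $0,\ldots,s$. Formulas are built
with connectives, quantifiers, counting, inflationary fixed points and the
following operator. Let $\phi(\bar a,\bar p,\bar x,\bar y)$ be a formula in
which $\bar x$ and $\bar y$ range over the same set $\Omega$ of tuples of
elements and numbers. Fix a value of $\bar a$. Each value of $\bar p$ gives a
binary relation on $\Omega$. Those relations which are graphs of permutations
generate a subgroup of $\Sym(\Omega)$. Then
$\mathrm{ord}_{\bar p.\bar x.\bar y}\,\phi$ is the relation on numbers which
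lists the binary digits of the order of that subgroup. The way the order is
encoded will play no role.

\section{Groups}

\subsection{Preliminaries}

In this section and the next, $q$ is an odd prime, $\G$ is an elementary abelian
$q$-group, $N$ is an integer sufficiently large in terms of $q$ alone, and
\[ r=\lceil(\log_2N)^5\rceil . \]
If $\G$ acts on a set containing $a$, then $\G_a$ is the stabilizer of $a$, and
the \emph{rank} of $a$ is $\log_q|\G:\G_a|$. An action on $\Omega$ induces an
action on relations over $\Omega$. Permutations are identified with their
graphs, so $\G$ acts on them by conjugation. \emph{Invariant} means
$\G$-invariant.

A \emph{$q'$-group} is a group of order prime to $q$, and $|G|_{q'}$ is the
largest divisor of $|G|$ prime to $q$. The exponent of a prime $p$ in an
integer is denoted $v_p$. A group is \emph{semisimple} if it is a direct
product of nonabelian simple groups. Normal subgroups, quotients and subdirect
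products of semisimple groups are semisimple. A \emph{section} is a quotient of
a subgroup.

\begin{definition}
A group is \emph{bounded} if its order is at most $N!$ and each of its
nonabelian simple sections embeds in $\Sym(N)$.
\end{definition}

Sections of bounded groups are bounded. The group $\Sym(N)$ is bounded. Indeed,
take a minimal subgroup that maps onto a simple group $T$. The stabilizer of a
point moved by that subgroup maps onto a proper subgroup of $T$ of index at most
$N$.

We use the following known facts.
\begin{description}
\item[(F1)] A $q$-group acting on a set of cardinality prime to $q$ has a fixed
point. Hence a group $E$ on which $\G$ acts has an invariant Sylow
$q$-subgroup. Also, if $M$ is an invariant normal $q'$-subgroup of $E$, every
element of $E/M$ has a preimage with the same stabilizer.
\item[(F2)] A $q'$-group on which $\G$ acts is generated by its elements of rank
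at most $1$ [KS, 8.3.4].
\item[(F3)] If $H$ is a primitive group of degree $d$, then either $d=p^a$ and
$H=\F_p^a\rtimes H_0$ with $H_0\le\GL_a(p)$, or
$T^t\le H\le\Aut(T)\wr\Sym(t)$ with $T$ nonabelian simple and $2^t\le d$
[DM, Chapter~4].
\item[(F4)] Let $T$ be nonabelian simple. Its outer automorphism group is
solvable of derived length at most $3$ [GLS]. If $T$ embeds in $\Sym(N)$, then
$T$ is alternating, is a Mathieu group, or has order at most $N^{1+\log_2N}$
[M, Theorem~1.1].
\item[(F5)] $\Alt(a)$ has a presentation with $a-2$ generators and the relations
$x^3=(xy)^2=1$ for distinct generators $x,y$. The generators correspond to the
cycles $(1\,2\,i)$, $3\le i\le a$ [CM, 6.3].
\end{description}
We also use the Frattini argument: if $E$ is normal in $G$ and $Q$ is a Sylow
subgroup of $E$, then $G=E\,N_G(Q)$.

\subsection{Height}

\begin{definition}
The \emph{height} $h(H)$ of a group $H$ is the least $h$ such that $H$ has a
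series of normal subgroups with $3h+1$ factors, possibly trivial, whose types
from the bottom up are
\[ q',\ q,\ \text{semisimple},\ q',\ q,\ \text{semisimple},\ \ldots,\ q'. \]
\end{definition}

Taking a quotient does not increase the height. Factoring out a normal
$q'$-subgroup does not change it. Factoring out a normal subgroup which is
abelian, a $q$-group or semisimple lowers it by at most $1$. A chief series
shows that $h(H)\le v_q(|H|)$.

\begin{lemma}\label{linear}
If $H\le\GL_a(q)$ and the $H$-module $\F_q^a$ has composition length $c$, then
$h(H)\le2(a-c)+1$.
\end{lemma}

\begin{proof}
Use downward induction on $c$. Let $H_1$ be the group induced on the direct sum
of the composition factors. The kernel of $H\to H_1$ is a $q$-group. If $H_1$ is
a $q'$-group, as it is when $c=a$, then $h(H)\le1$.

Otherwise let $M$ be the largest normal $q'$-subgroup of $H_1$, let $E/M$ be a
minimal normal subgroup of $H_1/M$, and let $Q\ne1$ be a Sylow $q$-subgroup of
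$E$. Put $H_2=N_{H_1}(Q)$, so that $H_1=EH_2$. A normal $q$-subgroup acts
trivially on every irreducible module in characteristic $q$. Therefore one of
the $c$ summands is reducible under $H_2$, and
\[ h(H)\le 2+h(H_1/E)\le2+h(H_2)\le 2+2(a-c-1)+1.\qedhere \]
\end{proof}

\begin{theorem}\label{height}
A permutation group $H$ of degree $d$ has height at most $5\log_qd$.
\end{theorem}

\begin{proof}
Use induction on $d$. If $H$ is intransitive, it is a subdirect product of two
groups of smaller degree. Pad their series to the same length, multiply them
term by term and intersect with $H$. Each new factor is a subdirect product of
normal subgroups of the old factors, so it has the right type.

Suppose that $H$ is transitive with blocks of size $d_1$, where $1<d_1<d$. Take
a series for the group induced on one block by its stabilizer, and carry it to
the other blocks by elements of $H$. By normality, the choice of those elements
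does not matter. Intersect the products with the kernel of the action on the
set of blocks. As before, the factors have the right types, and the terms are
normal in $H$. Thus $h(H)\le5\log_qd_1+5\log_q(d/d_1)$.

Now let $H$ be primitive. We may assume $d\ge q$, since otherwise $H$ is a
$q'$-group. In the second case of (F3), (F4) gives
\[ h(H)\le4+v_q(t!)\le4+t/(q-1)\le5\log_qd. \]
In the first case, if $p=q$ then $h(H)\le2a=2\log_qd$ by Lemma~\ref{linear}. If
$p\ne q$, let $e$ be the order of $p$ modulo $q$ and put $v=v_q(p^e-1)$. Since
$q^v\le p^e$,
\[ h(H)\le v_q(|\GL_a(p)|)=v\lfloor a/e\rfloor+v_q(\lfloor a/e\rfloor!)
   \le2va/e\le2\log_qd.\qedhere \]
\end{proof}

\subsection{Frames}

For $a>1$, let $a_1$ be the largest power of $q$ that is less than $a$, and put
$a_2=a-a_1$. Choose Sylow $q$-subgroups $P_a$ of $\Sym(a)$ so that
$P_{a_1}\times P_{a_2}\le P_a$. The index is the $q$-part of $\binom a{a_1}$,
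which is $1$ or $q$.

\begin{definition}
A \emph{frame} on a set $\Delta$ of cardinality $a$ is a bijection
$\{1,\ldots,a\}\to\Delta$ taken up to composition with $P_a$.
\end{definition}

The group $\Sym(\Delta)$ acts transitively on the frames, and their number is
prime to $q$.

\begin{lemma}\label{frames}
Let a subgroup $A$ of $\G$ act on a set $\Delta$ of cardinality $a\le N$. Any
two frames fixed by $A$ are joined by a sequence of frames in which each arises
from the previous one by a transposition and each has an $A$-orbit of
cardinality at most $q^r$.
\end{lemma}

\begin{proof}
Put $d(1)=0$ and $d(a)=1+\max(d(a_1),d(a_2))$. Then
$d(a)\le(q-1)\lceil\log_qa\rceil$. We prove the lemma by induction on $a$, for
all $A$, with the stronger bound $(q^2N^4)^{d(a)}$.

A \emph{split frame} is a bijection taken up to $P_{a_1}\times P_{a_2}$. It
consists of a set $U$ of cardinality $a_1$, called its \emph{part}, and frames
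on $U$ and on $\Delta-U$. Choose split frames over the two given frames, with
parts $U$ and $U'$. A subgroup $A'$ of index at most $q^2$ in $A$ fixes both. We
join these split frames.

List $U-U'$ as $u_1,\ldots,u_t$ and $U'-U$ as $u'_1,\ldots,u'_t$ so that every
$A'$-orbit is an interval. Put $\tau_j=(u_j\,u'_j)$, $U_0=U$ and
$U_j=\tau_jU_{j-1}$. Let $A_j$ be the stabilizer of $u_j$ and $u_j'$ in $A'$,
and put $A_0=A_{t+1}=A'$. Since $A'$ is abelian, $A_j$ fixes the $A'$-orbits of
$u_j$ and $u'_j$ pointwise. Hence it preserves $U_{j-1}$ and $U_j$. By (F1), it
fixes a split frame $z_j$ with part $U_{j-1}$. It also fixes $\tau_jz_j$.

It remains to join the first split frame to $z_1$, each $\tau_jz_j$ to
$z_{j+1}$, and $\tau_tz_t$ to the last split frame. (If $t=0$, join the first
to the last.) Each of these pairs has a common part $U_j$ and is fixed by
$A_j\cap A_{j+1}$, which has index at most $q^2N^4$ in $A$. Apply the induction
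hypothesis to that group, first on $U_j$ and then on $\Delta-U_j$.
\end{proof}

\subsection{Layers}

\begin{definition}
A \emph{layer} $(M,E)$ consists of a bounded group $E$ on which $\G$ acts and an
invariant normal $q'$-subgroup $M$ such that $E/M$ is semisimple or is an
elementary abelian $q'$-group. The \emph{components} of the layer are the simple
direct factors of $E/M$ in the first case. In the second case they are the
summands of a fixed decomposition of $E/M$ into irreducible $\G$-modules.
\end{definition}

A component is \emph{large} if it is alternating of degree at least
$\max(q,7)$; otherwise it is \emph{small}. The \emph{basic} elements of $E/M$
are the identity, the elements of small components, and the products of two
transpositions in large components. Automorphisms of a large component preserve
cycle types. So, if $E/M$ is semisimple, all its automorphisms preserve the set
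of basic elements.

\begin{lemma}\label{small}
The centralizer in $\G$ of a small component has index at most $q^r$. Every
basic element has rank at most $r$.
\end{lemma}

\begin{proof}
On an irreducible module, $\G$ acts through a cyclic group. In the semisimple
case there are at most $\log_2N!\le N^2$ components. For small $T$, (F4) gives
$\log_2|\Aut(T)|\le(\log_2|T|)^2=O(\log^4N)$. A large component has at most
$N^4$ basic elements.
\end{proof}

A \emph{basic lift} is an element of $E$ whose image is basic and which has the
same stabilizer as its image. By (F1), every basic element has a basic lift.

\begin{theorem}\label{path}
Let $\G$ act on a group $G$, and let $(M,E)$ be a layer of invariant normal
subgroups of $G$ with $E/M$ semisimple. Let $Q$ be an invariant Sylow
$q$-subgroup of $E$. Suppose that left cosets $y,y'$ of $Q$ in $G$ lie in one
$E$-orbit and are both fixed by a subgroup $\G_1$ of index at most $q^r$. Then
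there are cosets $y=y_0,\ldots,y_t=y'$ and elements $h_j\in E$ with basic images
such that $y_{j+1}=h_jy_j$ and all $y_j,h_j$ have rank at most $7r$.
\end{theorem}

\begin{proof}
First we work modulo $M$, which we indicate by bars. The stabilizer of $\bar y$
in $\bar E$ is a Sylow $q$-subgroup normalized by $\G_1$. It is a product of
Sylow subgroups $P_T$ of the components $T$. Identify the $\bar E$-orbit of
$\bar y$ with $\prod_TT/P_T$. List the components so that every $\G_1$-orbit is
an interval, and change $\bar y$ into $\bar y'$ one coordinate at a time.

Consider the turn of $T$. Let $A$ be the stabilizer of $T$ in $\G_1$; its index
in $\G$ is at most $q^{2r}$. Since $A$ stabilizes every component in the
$\G_1$-orbit of $T$, it fixes the current point both before and after the
change. If $T$ is small, make the change by one element of $T$.

Suppose that $T=\Alt(\Delta)$ is large. Then $A$ acts on $\Delta$. As $q$ is
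odd, $P_T$ is a Sylow subgroup of $\Sym(\Delta)$ and so is the stabilizer of a
frame $f$. The image of $A$ is a $q$-group normalizing $P_T$ and therefore lies
in $P_T$. Thus $xP_T\mapsto xf$ identifies the $A$-set $T/P_T$ with one of the
two $T$-orbits of frames. Apply Lemma~\ref{frames}. Every transposition
exchanges the two orbits, so the number of transpositions is even. Take them two
at a time.

We have joined $\bar y$ to $\bar y'$ by basic elements, through points
$\bar y_j$ of rank at most $3r$. We may assume there is at least one step. The
group $M$ acts regularly on the cosets of $Q$ lying over $\bar y_j$. By (F1), we
can choose such cosets $y_j$ of rank at most $3r$, starting with $y$ and ending
with $y'$. Let $h$ be a basic lift of the element used in step $j$. There is a
unique $x\in M$ with $xhy_j=y_{j+1}$. It is fixed by the common stabilizer of
$h$, $y_j$ and $y_{j+1}$. Put $h_j=xh$.
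\end{proof}

\section{Twists}

\subsection{Transfer}

\begin{definition}
Let $\G$ act on sets $\Omega$ and $\Omega^*$. A \emph{$K$-twist} from $\Omega$
to $\Omega^*$ consists of a bijection $O\mapsto O^*$ between their orbits and,
for each union $Z$ of at most $K$ orbits of $\Omega$, a nonempty set of maps
with domain $Z$, called \emph{charts}, subject to the following conditions.
\begin{itemize}
\item A chart commutes with $\G$ and maps each orbit $O\subseteq Z$ bijectively
onto $O^*$.
\item If $\phi$ is a chart on $Z$, the charts on $Z$ are exactly the maps
$\g\phi$ with $\g\in\G$.
\item The restriction of a chart to a union of orbits is a chart.
\end{itemize}
\end{definition}

It follows that a chart extends to any larger union of at most $K$ orbits. The
inverses of the charts form a $K$-twist from $\Omega^*$ to $\Omega$. Fix a
$K$-twist with $K\ge1000r$. Write $\G_Z$ for the pointwise stabilizer of $Z$.

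A relation $R$ on $\Omega$ is \emph{local} if its arity is at most $4$ and its
rank is at most $10r$. A \emph{support} of $R$ is a union $Z$ of at most $40r$
orbits such that $\G_Z\le\G_R$.

\begin{lemma}\label{support}
Let $t\le4$ and $\rho\le10r$. The $t$-ary relations fixed by a given subgroup of
index $q^\rho$ have a common support consisting of at most $t\rho$ orbits.
\end{lemma}

\begin{proof}
The common stabilizer of these relations $R$ is the intersection of the groups
$\G_{R\cap O}$, where $O$ ranges over the orbits on $\Omega^t$. Its index is at
most $q^\rho$, so at most $\rho$ of the groups suffice. Each contains the
pointwise stabilizer of the $t$ projections of $O$.
\end{proof}

A chart \emph{covers} a local relation $R$ if its domain includes a support of
$R$ and has at most $800r$ orbits. Thus one chart can cover any twenty local
relations. No argument below needs more supports than that at one time.

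\begin{lemma}
If $\phi$ covers $R$, there is a unique relation $R^\phi$ on $\Omega^*$ such
that
\begin{equation}\label{star}
\bar x\in R\iff\psi\bar x\in R^\phi
\end{equation}
for every chart $\psi$ which extends $\phi$ and is defined on $\bar x$.
\end{lemma}

\begin{proof}
Let $Z$ be the domain of $\phi$. Every tuple over $\Omega^*$ of the right length
has the form $\psi\bar x$. Suppose $\psi\bar x=\psi'\bar x'$. Corresponding
entries of $\bar x$ and $\bar x'$ lie in the same orbit. On the union of these
orbits and $Z$ we have $\psi'=\psi\g$ for some $\g\in\G_Z$. So
$\bar x=\g\bar x'$, and $\g$ preserves $R$.
\end{proof}

We call $R^\phi$ a \emph{transfer} of $R$. The following rules come from
(\ref{star}).
\begin{description}
\item[(T1)] Extending $\phi$ does not change $R^\phi$. Further,
$R^{\g\phi}=(\g R)^\phi=\g(R^\phi)$ and $(R^\phi)^{\phi^{-1}}=R$. Hence $R^\phi$
has the same stabilizer as $R$. Comparing two charts on the union of two
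supports, we see that the transfers of $R$ form one $\G$-orbit.
\item[(T2)] If $\phi$ covers $R_1,\ldots,R_j$, then $(\Omega,R_1,\ldots,R_j)$
and $(\Omega^*,R_1^\phi,\ldots,R_j^\phi)$ satisfy the same first-order sentences
of quantifier depth at most $r$. Indeed, the extensions of $\phi$ form a
back-and-forth system. In particular, $\phi$ transfers permutations to
permutations and products to products.
\item[(T3)] Given transfers of $R_1,\ldots,R_j$ and a chart $\psi$ covering
these relations, the given transfers have the form $(\g_iR_i)^\psi$. If $\psi$
and the charts originally used all extend one chart on $Z$, we can take
$\g_i\in\G_Z$.
\end{description}

\subsection{Orbitals}

Let $Q$ be an invariant $q$-subgroup of $\Sym(\Omega)$. View $4$-ary relations
as binary relations between pairs. Let $R_Q$ be the relation of lying in the
same $Q$-orbit of pairs, and let $C$ be the set of its classes $[u]$. Since
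$R_Q$ is invariant, it has a single transfer $R_Q^*$. By (T2) this is an
equivalence relation. Let $C^*$ be the set of its classes.

\begin{lemma}\label{kernel}
The permutations of $\Omega^*$ that preserve every class in $C^*$ form a
$q$-group. The same holds for $\Omega$ and $C$.
\end{lemma}

\begin{proof}
The semidirect product $Q\G$ is a $q$-group. So it has normal subgroups
$Q=Q_0>\cdots>Q_t=1$ with central factors of order $q$. Choose
$a_i\in Q_i-Q_{i+1}$. Write $x\sim_iy$ if $x,y$ lie in one $Q_i$-orbit, and put
$\sigma_i=\{(x,y):y\sim_{i+1}a_ix\}$. These relations are invariant and are
unions of classes of $R_Q$. The relation $\sigma_i$ induces a permutation of the
$\sim_{i+1}$-classes, of order dividing $q$, whose cycles make up the
$\sim_i$-classes. Moreover, $\sim_t$ is equality, and $x\sim_0y$ if and only if
$[(x,x)]=[(y,y)]$. By (T2), the transfers have the same properties.

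On either side, let $g$ preserve every class of pairs. Then $g$ preserves all
these relations and fixes each $\sim_0$-class. If a power of $g$ fixes a
$\sim_i$-class, it acts on the $\sim_{i+1}$-classes inside it as a power of
$\sigma_i$. By induction, $g^{q^i}$ fixes each $\sim_i$-class. So $g^{q^t}=1$.
\end{proof}

For a permutation $w$ of $C$ or of $C^*$, put $R_w=\{(u,u'):[u']=w[u]\}$.

\begin{lemma}\label{quotient}
Suppose $K\ge2000r$. There is a $\lfloor K/2\rfloor$-twist from $C$ to $C^*$
with the following property. If $w\in\Sym(C)$ has rank at most $r$, the
transfers of $R_w$ are the relations $R_{w^*}$, where $w^*$ is a transfer of
$w$.
\end{lemma}

\begin{proof}
For each orbit $O$ of $C$, fix a $\G$-orbit $\tilde O$ of pairs lying over it.
Let $O^*$ consist of the classes that meet the transfer of $\tilde O$. By (T2),
$O\mapsto O^*$ is a bijection onto the orbits of $C^*$.

For a union $Z$ of orbits $O$, let $\tilde Z\subseteq\Omega$ be the union of the
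two projections of each $\tilde O$. It has at most twice as many orbits as $Z$.
By (\ref{star}), a chart $\phi$ on $\tilde Z$ induces an injection
$\bar\phi:[u]\mapsto[\phi u]$ on $Z$. These maps satisfy the definition of a
twist.

Let $Z$ be a support of $w$ with at most $2r$ orbits. Then $\tilde Z$ supports
$R_w$. Given pairs $u,u'$, extend a chart $\phi$ on $\tilde Z$ to their entries
and to the projections of the orbits fixed over $[u]$ and $[u']$. Applying
(\ref{star}) in both twists gives $(R_w)^\phi=R_{w^{\bar\phi}}$. The other
transfers are obtained by applying $\G$.
\end{proof}

\subsection{Subgroups}

For an invariant $q'$-subgroup $M$ of $\Sym(\Omega)$, let $M^*$ be the group
generated by the transfers of its elements of rank at most $1$.

\begin{lemma}\label{normal}
$M^*$ contains the transfers of all local elements of $M$. If a local
permutation $s$ of rank at most $r$ normalizes $M$, its transfers normalize
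$M^*$.
\end{lemma}

\begin{proof}
Let $g\in M$ be local. The elements of $M$ fixed by $\G_g$ form an invariant
subgroup, and a support of $g$ supports them all. By (F2), $g$ is a product of
such elements of rank at most $1$. Apply (T2).

By (T3) and (T2), the conjugate of a generator of $M^*$ by a transfer of $s$ is
a transfer of an element $sgs^{-1}\in M$ of rank at most $r+1$.
\end{proof}

For a layer $(M,E)$ of invariant subgroups of $\Sym(\Omega)$, let $E^\dagger$ be
generated by $M^*$ and the transfers of the basic lifts. It is invariant. A local
element $g\in E$ with basic image is the product of a basic lift and an element
of $M$, both fixed by $\G_g$. So $E^\dagger$ contains the transfers of $g$.

\begin{lemma}\label{layer}
$M^*$ is normal in $E^\dagger$, and $E^\dagger/M^*$ is isomorphic to a section
of $E/M$. If $E$ is a $q'$-group, then $E^*\le E^\dagger$.
\end{lemma}

\begin{proof}
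Normality follows from the previous lemma. For a $\G$-orbit $\mathcal O$ of
components, let $T_{\mathcal O}$ be their product. Let $B_{\mathcal O}$ be the
subgroup of $E^\dagger/M^*$ generated by the transfers of the basic lifts for
those components. The commutator of basic lifts for different components is a
local element of $M$. By (T3) and Lemma~\ref{normal}, different groups
$B_{\mathcal O}$ commute. So it suffices to show that $B_{\mathcal O}$ is a
section of $T_{\mathcal O}$. Fix $T\in\mathcal O$.

Suppose that $T$ is small. Its centralizer in $\G$ centralizes
$T_{\mathcal O}$. Let $F_{\mathcal O}$ be the group of elements of $E$ that lie
over $T_{\mathcal O}$ and are fixed by this centralizer. It is invariant, and it
is generated by $F_{\mathcal O}\cap M$ and the basic lifts in question. By
Lemmas~\ref{small} and~\ref{support}, one chart covers all its elements. That
chart gives a homomorphism $F_{\mathcal O}\to E^\dagger$ whose image contains
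every transfer of every element of $F_{\mathcal O}$. It maps
$F_{\mathcal O}\cap M$ into $M^*$. Hence $B_{\mathcal O}$ is a quotient of
$T_{\mathcal O}$.

Suppose that $T=\Alt(a)$ is large. Let $Z$ be a common support of basic lifts of
$(1\,2\,3)$ and $(1\,2\,4)$, and fix a chart $\phi$ on $Z$. The group $\G_Z$
stabilizes $T$ and fixes the points $1$ and $2$. Since $\G$ is abelian, $\G_Z$
stabilizes each $T'\in\mathcal O$ and fixes two of its points, which we again
call $1$ and $2$. Choose basic lifts of the $a-2$ cycles $(1\,2\,i)$ of $T'$ so
that they form a $\G_Z$-invariant set $\Sigma_{T'}$. Let $\Sigma^*_{T'}$ be the
set of their transfers along extensions of $\phi$. By (T1), each $\G_Z$-orbit in
$\Sigma_{T'}$ contributes one $\G_Z$-orbit of the same cardinality. So
$|\Sigma^*_{T'}|\le a-2$.

By (T3), two distinct members of $\Sigma^*_{T'}$ have the form $x^\psi,y^\psi$
with distinct $x,y\in\Sigma_{T'}$. Both $x^3$ and $(xy)^2$ are local elements of
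$M$. By Lemma~\ref{normal} and (F5), $\Sigma^*_{T'}$ generates a section of
$\Alt(a)$ modulo $M^*$. As above, these groups commute for different $T'$.

It remains to see that they generate $B_{\mathcal O}$. By (T3), a generator of
$B_{\mathcal O}$ comes from some $g^\psi$, where $\psi$ extends $\phi$ and $g$
is a basic lift for some $T'$. The image of $g$ moves at most four points. So
$g$ is a word in at most four members of $\Sigma_{T'}$, multiplied by an element
of $M$ of rank at most $5r$. Transfer this equation.

Finally, let $E$ be a $q'$-group, so that all components are small. Let $g\in E$
have rank at most $1$. The projection of its image to each $T_{\mathcal O}$ is
fixed by $\G_g$. By (F1), it has a preimage in $F_{\mathcal O}$ fixed by $\G_g$.
Thus $g$ is a product of elements of $M$ and of the groups $F_{\mathcal O}$, all
sharing a support with $g$. So its transfers lie in $E^\dagger$.
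\end{proof}

\begin{theorem}\label{coprime}
If $M$ is a bounded invariant $q'$-subgroup of $\Sym(\Omega)$, then
$|M^*|=|M|$.
\end{theorem}

\begin{proof}
Take a maximal chain of invariant normal subgroups of $M$. Each step is a layer.
By Lemma~\ref{layer} and induction, $|M^*|$ divides $|M|$ and every simple
section of $M^*$ is a section of $M$. Hence $M^*$ is a bounded invariant
$q'$-group. The same argument for the inverse twist shows that $|M^{**}|$
divides $|M^*|$. By (T1) and (F2), $M\le M^{**}$.
\end{proof}

\subsection{Orders}

If $S$ is a set of local permutations, let $S^*$ be the set of all their
transfers.

\begin{lemma}\label{induction}
Let $S$ be an invariant set of permutations of $\Omega$ of rank at most $r$.
Suppose that $G=\gen S$ is bounded and has a series of invariant normal
subgroups whose factors are $q'$-groups, apart from at most $l$ exceptional
factors, each a $q$-group or semisimple. If $K\ge2^l\cdot1000r$, then
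$|\gen{S^*}|_{q'}$ divides $|G|_{q'}$.
\end{lemma}

\begin{proof}
Use induction on $l$, for all twists at once. If $G$ is a $q'$-group, use
Lemma~\ref{normal} and Theorem~\ref{coprime}. Otherwise let $M_1/M$ be the
lowest exceptional factor, so that $M$ is a $q'$-group. Let $Q$ be an invariant
Sylow $q$-subgroup of $M_1$ and put $H=N_G(Q)$.

If $M_1/M$ is semisimple, put $E=M_1$ and define $E^\dagger$ as above. Otherwise
put $E=M$ and $E^\dagger=M^*$. In both cases $G=EH$, and $|E^\dagger|$ divides
$|E|$ by Lemma~\ref{layer} and Theorem~\ref{coprime}. Also, $S^*$ normalizes
$E^\dagger$. For $M^*$ this is Lemma~\ref{normal}. In the semisimple case, use
(T3) and the fact that the conjugate of a basic lift by a member of $S$ is local
and has a basic image.

Let $W$ be the group induced by $H$ on the set $C$ of $Q$-orbits of pairs, and
let $D$ be the image of $H\cap E$ in $W$. By Lemma~\ref{kernel}, the kernel of
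$H\to W$ is a $q$-group. It contains $Q$. So the $q'$-group $(H\cap E)Q/Q$ maps
isomorphically onto $D$, and
\begin{equation}\label{count}
|W|_{q'}/|D|=|G/E|_{q'} .
\end{equation}

Call $(s,xQ)$ a \emph{good pair} if $s\in S\cup\{1\}$, $x\in Es\cap H$, and some
subgroup of index at most $q^r$ in $\G$ fixes both $s$ and $xQ$. Let $S_1$ be
the set of permutations of $C$ induced by such elements $x$. It is invariant and
its members have rank at most $r$.

For each $s\in S$, the number of cosets $xQ$ with $x\in Es\cap H$ is $|D|$. By
(F1), $\G_s$ fixes one of them, so $s$ occurs in a good pair. Every element of
$D$ of rank at most $1$ comes from a good pair with $s=1$. By (F2), it follows
that $S_1$ generates $W$.

Intersect the given series with $H$ and map it to $W$. The image of $H\cap M_1$
is a $q'$-group. Since $G=M_1H$, the higher factors are quotients of the old
ones. So $W$ has a series with at most $l-1$ exceptional factors. Apply the
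induction hypothesis to the twist of Lemma~\ref{quotient}. We obtain that
\begin{equation}\label{ih}
|\gen{S_1^*}|_{q'}\ \text{ divides }\ |W|_{q'} .
\end{equation}
We must now show that the members of $S_1^*$, which permute $C^*$, come from
suitable permutations of $\Omega^*$.

\begin{claim}
Let $(s,xQ)$ be a good pair, and let $x$ induce $w\in\Sym(C)$. Every transfer of
$w$ is induced by a permutation $es^*$ of $\Omega^*$, where $e\in E^\dagger$ and
$s^*$ is a transfer of $s$.
\end{claim}

\begin{proof}
There are cosets $sQ=y_0,\ldots,y_t=xQ$ of rank at most $7r$ such that
$y_{j+1}=h_jy_j$, where $h_j$ is local and its transfers lie in $E^\dagger$. In
the semisimple case this is Theorem~\ref{path}. In the other case one step
suffices, because the unique element of $M$ taking $sQ$ to $xQ$ has rank at most
$r$.

For a relation $R$ between pairs and a permutation $g$, put
$gR=\{(u,gu'):(u,u')\in R\}$. The relation $R_j=gR_Q$ is the same for all
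$g\in y_j$, and so it is local. We show that every transfer of $R_j$ has the
form $es^*R_Q^*$. Since $E^\dagger$ and $R_Q^*$ are invariant, it is enough to
check one transfer. For $j=0$, transfer the equation $R_0=sR_Q$. For the
inductive step, transfer the equation $R_{j+1}=h_jR_j$ along a chart covering
its three terms. Each step uses its own chart, so the length $t$ does not
matter.

Finally, $R_t=R_w$. By Lemma~\ref{quotient}, each transfer $w^*$ satisfies
$R_{w^*}=es^*R_Q^*$ for some $e$ and $s^*$. This says that $es^*$ maps every
class $[u]$ onto $w^*[u]$.
\end{proof}

Let $U$ be generated by all permutations $es^*$ as in the claim. It is
invariant, so $J=E^\dagger U$ is a group containing all of $S^*$. The group $U$
acts on $C^*$ with image $\gen{S_1^*}$. By Lemma~\ref{kernel}, the kernel is a
$q$-group. The good pairs with $s=1$ show that the image of $U\cap E^\dagger$
contains $D^*$, and $|D^*|=|D|$ by Theorem~\ref{coprime}. Now
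\[ |J|=|E^\dagger|\cdot|U:U\cap E^\dagger| . \]
By (\ref{ih}), $|J|_{q'}$ divides $|E|_{q'}\,|W|_{q'}/|D|$. By (\ref{count}),
that number is $|G|_{q'}$.
\end{proof}

\begin{theorem}\label{orders}
Let $N$ be sufficiently large in terms of the odd prime $q$. Consider a
$K$-twist from $\Omega$ to $\Omega^*$ with $|\Omega|\le N$ and
$K\ge N^{11/\log_2q}$. If $S$ is an invariant set of at most $N$ permutations of
$\Omega$, then
\[ |\gen S|_{q'}=|\gen{S^*}|_{q'} . \]
\end{theorem}

\begin{proof}
The members of $S$ have rank at most $\log_qN\le r$. Apply Theorem~\ref{height}
to the group generated by $S$ and the image of $\G$, and intersect the series
with $\gen S$. This gives a series as in Lemma~\ref{induction} with
$l\le10\log_qN$. For large $N$ we have
$2^l\cdot1000r\le N^{10/\log_2q}\cdot1000r\le K$. So $|\gen{S^*}|_{q'}$ divides
$|\gen S|_{q'}$. By (T1), the inverse twist takes $S^*$ back to $S$, which gives
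the converse.
\end{proof}

\section{Existence}

We construct a linear system which determines an orientation of a set and
conceals it. Fix $k\ge1$, an odd prime $q$, an even $m>q^{2k}$ and an integer
$n>2k$. Let $I=\{1,\ldots,m\}$ and
\[ V=\F_q[t_1,\ldots,t_m]/(t_1^{q-1},\ldots,t_m^{q-1}),\qquad
   \partial=t_1+\cdots+t_m . \]
The group $\Sym(I)$ acts on $V$, and $\partial^q=0$. By a monomial we mean one
that is nonzero in $V$. Put
\[ \omega(s,t)=\sum_{j=0}^{q-2}(-1)^js^{q-2-j}t^j,\qquad
   \beta=\omega(t_1,t_2)\,\omega(t_3,t_4)\cdots\omega(t_{m-1},t_m). \]
Then $\beta$ is homogeneous of degree $\delta=m(q-2)/2$. The next lemma is a form
of a familiar fact about tensor powers of the Jordan block of size $q-1$.

\begin{Lemma}\label{sign}
$\beta\notin\partial V$, and $\pi\beta-\sgn(\pi)\beta\in\partial V$ for all
$\pi\in\Sym(I)$.
\end{Lemma}

\begin{proof}
We work with modules over $\F_q[\partial]/(\partial^q)$. First take two
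variables $s,t$. We have $(s+t)\omega=0$ and $\omega(t,s)=-\omega(s,t)$. The
quotient by $s+t$ is $\F_q[s]/(s^{q-1})$, so there are $q-1$ Jordan blocks. The
image of $\omega$ in the quotient is $-s^{q-2}\ne0$, so $\omega$ spans a direct
summand. The other $q-2$ blocks have total size $q(q-2)$, and therefore each has
size $q$. Thus the complement of $\F_q\omega$ is free.

The tensor product of a free module of rank $1$ with a module of dimension $d$
has dimension $qd$ and is generated by $d$ elements, so it is free. It follows
that $V$ is the direct sum of $\F_q\beta$ and a free module. Hence
$\beta\notin\partial V$ and $\ker\partial\subseteq\F_q\beta+\partial V$. So
$\Sym(I)$ preserves the line spanned by $\beta$ in $V/\partial V$. The
transposition $(1\,2)$ acts on this line as $-1$, and therefore so do all
transpositions.
\end{proof}

\begin{Lemma}\label{independent}
Any values prescribed for the coefficients of at most $k$ monomials of degree
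$\delta-1$ are attained by a homogeneous element of $\ker\partial$ of that
degree.
\end{Lemma}

\begin{proof}
Let $d$ be one of the monomials. For each other one, $d'$, mark a variable whose
exponent in $d'$ is less than in $d$. At least $m/2-1\ge k+q-2$ variables occur
in $d$. Divide $d$ by $q-1$ distinct unmarked variables to obtain a monomial
$z$. Then $\partial^{q-1}z$ lies in $\ker\partial$ and has coefficient
$(q-1)!\ne0$ at $d$. Its coefficient at each $d'$ is $0$, since $z$ does not
divide $d'$. Take linear combinations of these elements.
\end{proof}

Now we spread each coordinate of the equation $\partial x=\beta$ over a large
graph, in the manner of [CFI]. The graph $J$ has $k+1$ vertices at each position
of the $n\times n$ grid. Two of them are adjacent if their positions are equal
or neighbouring. In addition, $J$ has a \emph{terminal} for each $i\in I$,
adjacent to the $k+1$ vertices at position $(1,1)$. This graph is
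$(k+1)$-connected. Direct its edges, with those at terminals pointing away from
the terminals. Fix one nonterminal vertex as the root.

Take a copy $J_e$ of $J$ for each monomial $e$ of degree $\delta$. The vertices
of the copies are the \emph{equations}. The edges of the copies and the
monomials of degree $\delta-1$ are the \emph{segments}. For an equation $v$, the
set $X_v$ consists of the edges at $v$, together with $e/t_i$ if $v$ is terminal
$i$ of $J_e$ and $t_i$ divides $e$. A \emph{site} is an equation or a segment.
For a set $Y$ of sites, $X(Y)$ consists of the segments in $Y$ and the members
of $X_v$ for the equations $v\in Y$.

A \emph{shift} is a function $\mu$ from segments to $\F_q$. Let $(L\mu)(v)$ be
the sum of the values of $\mu$ on $X_v$, with outgoing edges counted negatively.
Let $b(v)$ be the coefficient of $e$ in $\beta$ if $v$ is the root of $J_e$, and
$0$ otherwise. The group $\Sym(I)$ permutes the sites and commutes with $L$.

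In the following theorem, (i) resembles oddness in [GS], while (ii) and
(iii) resemble meagerness.

\begin{Theorem}\label{system}
The system $(L,b)$ has the following properties.
\begin{enumerate}
\item[(i)] $b\notin\im L$, and $\pi b-\sgn(\pi)b\in\im L$ for all
$\pi\in\Sym(I)$.
\item[(ii)] If $|Y|\le k$ and $L\mu$ vanishes at the equations in $Y$, then
$\mu$ agrees on $X(Y)$ with a member of $\ker L$.
\item[(iii)] There is a subspace $\G_0$ of $\ker L$ with the following property.
For every function $c$ from equations to $\F_q$ there are nonempty sets $\Psi_Y$
of shifts, defined for $|Y|<n/2$, such that
\begin{itemize}
\item $\Psi_Y+\G_0=\Psi_Y$, and $\Psi_{Y'}\subseteq\Psi_Y$ if $Y\subseteq Y'$;
\item if $\mu\in\Psi_Y$, then $L\mu=c$ at the equations in $Y$;
\item the difference of two members of $\Psi_Y$ agrees on $X(Y)$ with a member
of $\G_0$.
\end{itemize}
\end{enumerate}
\end{Theorem}

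\begin{proof}
Recall that a function on the vertices of a connected graph is the net inflow of
a function on the edges if and only if its sum is zero. Let $x$ be the
polynomial whose coefficients are the values of $\mu$ on monomials. The sum of
$L\mu$ over $J_e$ is the coefficient of $e$ in $\partial x$. So a function lies
in $\im L$ exactly when its sums over the copies are the coefficients of a
member of $\partial V$. Now (i) follows from Lemma~\ref{sign}.

(ii) The set $X(Y)$ contains at most $k$ monomials. By Lemma~\ref{independent},
we can change $\mu$ on the other monomials so that $\partial x=0$. Then $L\mu$
sums to zero over each $J_e-Y$. That graph is connected and has no edge in
$X(Y)$. Change $\mu$ on its edges to make $L\mu$ vanish.

(iii) Let $\G_0$ consist of the members of $\ker L$ that vanish on monomials. A
site touches at most two rows and two columns of a grid. So in each $J_e$ some
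row and some column are untouched by $Y$. All untouched rows and columns lie in
one component $B_e(Y)$ of $J_e-Y$, and $B_e(Y')\subseteq B_e(Y)$ if
$Y\subseteq Y'$. Let $\Psi_Y$ consist of the shifts that vanish on monomials and
satisfy $L\mu=c$ outside these components.

This set is nonempty, because $c$ can be changed at one vertex of each $B_e(Y)$
so as to have sum zero on $J_e$. If $\nu$ is the difference of two members, then
$L\nu$ vanishes outside the components $B_e(Y)$ and sums to zero on each. Change
$\nu$ on the edges of those components to obtain a member of $\G_0$.
\end{proof}

\section{Multipedes}

Fix \emph{parameters} $k\ge1$, primes $q_2>q_1>2^{66k}$, an even $m>q_2^{2k}$
and $n\ge m!\,q_2^m$. For $j=1,2$, let $(L_j,b_j)$ be the system of Section~4
over $\F_{q_j}$. The two systems share the set $I$ and have disjoint sets of
sites. From now on a shift is a pair $\mu=(\mu_1,\mu_2)$, and
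$L\mu=(L_1\mu_1,L_2\mu_2)$.

Each site $w$ of system $j$ has a \emph{pattern} $p_w:I\to\mathbb N$. Let $e$ be
$w$ itself if $w$ is a monomial; otherwise let $J_e$ be the copy containing $w$.
Then $p_w(i)$ is the exponent of $t_i$ in $e$, increased by $q_j$ if $w$ is
terminal $i$ or an edge at that terminal. A pattern takes at most $q_j$ values.
A permutation of $I$ fixes $w$ if and only if it preserves $p_w$. So a site is
determined by its $\Sym(I)$-orbit together with the relation $p_w(i)<p_w(i')$.

In system $j$, a \emph{foot} of a segment $z$ is a pair $(z,a)$ with
$a\in\F_{q_j}$. A \emph{stride} of an equation $v$ is a pair $(v,\alpha)$ with
$\alpha:X_v\to\F_{q_j}$. The value $(L_j\alpha)(v)$ is defined as it was for
shifts.

\begin{Definition}
Let $c=(c_1,c_2)$ be right-hand sides for the two systems. The universe of the
\emph{double multipede} $\M(c)$ consists of $I$ and the sites, feet and strides
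of both systems. It has the following relations.
\begin{itemize}
\item A linear preorder whose classes are $I$, the set of feet, the set of
strides and the $\Sym(I)$-orbits of sites, the last in a fixed lexicographic
order.
\item The ternary relation $p_w(i)<p_w(i')$.
\item The relation joining each foot and each stride to its site.
\item The successor relation, joining $(z,a)$ to $(z,a+1)$.
\item The relation joining $(v,\alpha)$ to the feet $(z,\alpha(z))$, $z\in X_v$.
\item The set of \emph{positive} strides, those with $(L_j\alpha)(v)=c_j(v)$.
\end{itemize}
\end{Definition}

The vocabulary does not depend on the parameters, and only the last relation
depends on $c$. Permutations of $I$ act on the universe. So do shifts: $\mu$
adds its values to feet and strides and fixes everything else. For a pair of
signs $\e=(\e_1,\e_2)$, put $\M_\e=\M(\e_1b_1,\e_2b_2)$.

\begin{Lemma}\label{iso}
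The isomorphisms $\M(c)\to\M(c')$ are the maps $\mu\circ\pi$ with
$c'=\pi c+L\mu$. A permutation $\pi$ of $I$ extends to an isomorphism
$\M_\e\to\M_{\e'}$ if and only if $\e'=\sgn(\pi)\e$. In particular, $\M_{++}$
and $\M_{+-}$ are not isomorphic.
\end{Lemma}

\begin{proof}
An isomorphism induces a permutation $\pi$ of $I$. By the first two relations it
agrees with $\pi$ on sites. By the next three it has the form $\mu\circ\pi$.
Such a map respects positivity exactly when $c'=\pi c+L\mu$. The rest follows
from Theorem~\ref{system}(i), since the primes are odd.
\end{proof}

Let $\mathcal K$ be the class of structures isomorphic to $\M_{++}$ for some
choice of parameters.

\begin{Lemma}\label{ptime}
$\mathcal K$ is decidable in polynomial time and contains no $\M_{+-}$.
\end{Lemma}

\begin{proof}
A double multipede determines its parameters. Indeed, $m=|I|$, the primes are
the lengths of the successor cycles, the largest number of feet of a stride is
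$m+3k+2$, and the cardinality increases with $n$. So the second assertion
follows from Lemma~\ref{iso}.

Given an input of cardinality $s$, try all parameters up to $s$. Generate
$\M_{++}$, stopping if it exceeds $s$ elements. Since $m!\le n\le s$, we can try
all bijections from $I$ to the first class of the input. Each determines at most
one possible map on sites. Map each foot $(z,0)$ to an arbitrary foot of the
image of $z$; this determines the map on feet and strides. Check whether the
result is an isomorphism from some $\M(c)$ onto the input. If it is, decide by
Gaussian elimination whether $c-(b_1,b_2)\in\im L$. A different choice of feet
would only compose the map with a shift. So the input is in $\mathcal K$ if and
only if some trial succeeds.
\end{proof}

Tuples may now contain numbers, which all maps leave fixed. For a tuple
$\bar a$, let $Y(\bar a)$ be the set of sites that occur in $\bar a$ or have a
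foot or a stride in $\bar a$. The tuple $\mu\bar a$ has the same sites and
depends only on the values of $\mu$ on $X(Y(\bar a))$.

\begin{Definition}
Given $\e$ and $\e'$, a shift $\mu$ \emph{suits} a set $Y$ of sites if, for
$j=1,2$, $L_j\mu_j=(\e'_j-\e_j)b_j$ at the equations of system $j$ in $Y$. For
tuples of length at most $k$, write $(\e,\bar a)\approx(\e',\bar a')$ if
$\bar a'=\mu\bar a$ for some $\mu$ that suits $Y(\bar a)$.
\end{Definition}

This is an equivalence relation. If $|Y|\le k$, then some shift suits $Y$, by
Theorem~\ref{system}(iii). By Theorem~\ref{system}(ii), any two such shifts
differ on $X(Y)$ by a member of $\ker L$, that is, by an automorphism of each
$\M_\e$.

\begin{Lemma}\label{flip}
For every $\e$ and every tuple $\bar a$ of length at most $k$, there is an
isomorphism $\theta:\M_\e\to\M_{-\e}$ with
$(\e,\bar a)\approx(-\e,\theta\bar a)$.
\end{Lemma}

\begin{proof}
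Each element has a colouring of $I$ with at most $q_2^2$ colours such that every
colour-preserving permutation fixes the element. For a point of $I$, two colours
suffice. For a stride $(v,\alpha)$ at position $(1,1)$, colour $i$ by $p_v(i)$
and the value of $\alpha$ on the edge from terminal $i$. In every other case use
the pattern of the site.

Since $m>q_2^{2k}$, some transposition $\tau$ fixes $\bar a$, and with it every
site in $Y(\bar a)$. By Lemma~\ref{iso} there is an isomorphism
$\theta=\mu\circ\tau$ onto $\M_{-\e}$. At an equation fixed by $\tau$ we have
$\tau b_j=b_j$. So $\mu$ suits $Y(\bar a)$, and $\theta\bar a=\mu\bar a$.
\end{proof}

Consider a family which assigns to each of the four structures $\M_\e$ a
relation, or an integer-valued function, of one fixed type and of arity at most
$k$. Call the family \emph{uniform} if it is respected by $\approx$ and by all
isomorphisms among the four structures, including automorphisms.

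\begin{Lemma}\label{ord}
Let $n$ be sufficiently large in terms of the other parameters. Let
$R_\e(\bar a,\bar p,\bar x,\bar y)$ be uniform, and let $G(\e,\bar a)$ be the
group generated by the permutations of the form
$R_\e(\bar a,\bar p,\cdot,\cdot)$. Then $|G(\e,\bar a)|$ is uniform.
\end{Lemma}

\begin{proof}
Isomorphisms clearly respect the order. Let $\Omega$ be the range of $\bar x$,
and put $N=n^{3k}$ and $K=\lceil\sqrt n\,\rceil$. The universe has $O(n^2)$
elements. So, for large $n$, each of $\bar x$ and $\bar p$ has at most $N$
values, and $k(K+1)<n/2$. Since $q_j>2^{66k}$, we have $K\ge N^{11/\log_2q_j}$.

\begin{Claim}
If $(\e,\bar a)\approx(\e',\bar a')$ and $\e,\e'$ differ only in coordinate $j$,
then $|G(\e,\bar a)|$ and $|G(\e',\bar a')|$ have the same part prime to $q_j$.
\end{Claim}

\begin{proof}
Apply Theorem~\ref{system}(iii) to system $j$ with $c=(\e_j'-\e_j)b_j$. Extend
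its shifts by zero to the other system, and ignore the sites of that system in
the notation $\Psi_Y$. Then the members of $\Psi_Y$ suit $Y$. Put
$Y_0=Y(\bar a)$ and fix $\mu_0\in\Psi_{Y_0}$. Applying an automorphism, we may
assume that $\bar a'=\mu_0\bar a$.

Let $\G$ consist of the members of $\G_0$ that vanish on $X(Y_0)$. For
$Y\supseteq Y_0$, let $\Psi'_Y$ consist of the members of $\Psi_Y$ that agree
with $\mu_0$ on $X(Y_0)$. This set is nonempty and closed under adding $\G$. Any
two of its members differ on $X(Y)$ by a member of $\G$.

All tuples in a $\G$-orbit $O\subseteq\Omega$ have the same set $Y(O)$ of sites.
Put $O^*=\mu O$, where $\mu\in\Psi'_{Y_0\cup Y(O)}$. This does not depend on
$\mu$, and it permutes the orbits with a given set of sites. For a union $Z$ of
at most $K$ orbits, with set of sites $Y(Z)$, take as charts the restrictions to
$Z$ of the members of $\Psi'_{Y_0\cup Y(Z)}$. We have defined a $K$-twist from
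$\Omega$ to itself.

Let $S$ and $S'$ be the given generating sets of $G(\e,\bar a)$ and
$G(\e',\bar a')$. They are invariant, because $\G$ consists of automorphisms
fixing $\bar a$ and $\bar a'$. By Theorem~\ref{orders}, it suffices to show that
$S^*=S'$.

Let $s=R_\e(\bar a,\bar p,\cdot,\cdot)$ belong to $S$ and have support $Z$. Put
$Y_1=Y_0\cup Y(\bar p)\cup Y(Z)$, choose $\mu\in\Psi'_{Y_1}$, and let $\phi$ be
its restriction to $Z$. Given $\bar x',\bar y'\in\Omega$, choose
$\nu\in\Psi'_{Y_1\cup Y(\bar x'\bar y')}$ agreeing with $\mu$ on $X(Y_1)$. Write
$\bar x'=\nu\bar x$ and $\bar y'=\nu\bar y$. By (\ref{star}) and uniformity,
\[ (\bar x',\bar y')\in s^\phi\iff R_\e(\bar a,\bar p,\bar x,\bar y)
   \iff R_{\e'}(\bar a',\mu\bar p,\bar x',\bar y') . \]
Thus $s^\phi\in S'$, and so $S^*\subseteq S'$. The same argument with the shifts
negated shows that the inverse twist takes $S'$ into $S$. By (T1), $S^*=S'$.
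\end{proof}

Fix a prime $p$ and a class of $\approx$. For each $\e$, the class contains a
pair $(\e,\bar a)$, and $\bar a$ is unique up to an automorphism. So
$f(\e)=v_p(|G(\e,\bar a)|)$ is well defined. By Lemma~\ref{flip}, changing both
signs does not change $f$. Choose $j$ with $q_j\ne p$. By the claim, changing
sign $j$ alone does not change $f$ either. Hence $f$ is constant. As this holds
for every $p$, the order is constant on the class.
\end{proof}

\begin{Lemma}\label{logic}
Let $\phi$ be an $\FPO$ sentence with at most $k$ individual variables, none of
them bound twice. If $n$ is sufficiently large, $\phi$ has the same truth value
in all four structures $\M_\e$.
\end{Lemma}

\begin{proof}
We show by induction that every subformula and every term defines a uniform
family, provided that the free relation variables are interpreted by uniform
families. The parameters of a fixed point are treated as additional arguments of
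its relation variable. All arities are at most $k$.

A shift preserves every basic relation except positivity, and it respects
positivity at the equations that it suits. This settles atomic formulas.
Connectives and substitution of terms are immediate.

For quantifiers and counting, suppose that $(\e,\bar a)\approx(\e',\bar a')$ and
that $\bar a$ has length less than $k$. For each site $w$, choose a shift that
suits $Y(\bar a)\cup\{w\}$. Adding a member of $\ker L$, we may assume that it
takes $\bar a$ to $\bar a'$. It permutes the feet or the strides of $w$. Combine
these permutations and fix all other elements and all numbers. We get a
bijection $\sigma$ with $(\e,\bar ax)\approx(\e',\bar a'\sigma(x))$ for all $x$.
So the numbers of witnesses on the two sides are equal.

Every stage of a fixed-point induction is uniform, and therefore so is the union
of the stages. The operator $\mathrm{ord}$ is covered by Lemma~\ref{ord}.
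Finally, the four empty tuples are equivalent.
\end{proof}

\begin{Theorem}\label{main}
There is a polynomial-time class of structures that no $\FPO$ sentence defines.
\end{Theorem}

\begin{proof}
By Lemma~\ref{ptime}, $\mathcal K$ is a polynomial-time class. Given a sentence
$\phi$, rename its bound variables apart and let $k\ge1$ bound the number of its
variables. Choose the other parameters with $n$ sufficiently large. By
Lemma~\ref{logic}, $\phi$ does not distinguish $\M_{++}\in\mathcal K$ from
$\M_{+-}\notin\mathcal K$.
\end{proof}

The same structures serve to compare $\FPO$ with CPT. A structure has
\emph{abelian colours} if it comes with a linear preorder and, for each class of
the preorder, a linearly ordered abelian group of permutations acting
transitively on that class. Pakusa [P] proved that CPT defines every
polynomial-time property of such structures.

\begin{Theorem}
Some class of structures is definable in {\rm CPT} but not in $\FPO$.
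\end{Theorem}

\begin{proof}
By Lemma~\ref{logic}, it is enough to find a CPT sentence that agrees with
$\mathcal K$ on double multipedes. Since $m!\le n$, a CPT program can construct
all linear orders of $I$ and treat them in parallel. An order of $I$, the
preorder and the ternary relation define an order of the sites.

Let each point of $I$ and each site be a colour class of its own. Let the feet
of each segment form a class, and likewise the strides of each equation. The
successor relation generates an ordered cyclic group on the feet of a segment.
The product of these groups over $X_v$, ordered lexicographically, acts
transitively on the strides of $v$. Thus the expanded structure has abelian
colours. By [P] and Lemma~\ref{ptime}, the program can decide whether its reduct
lies in $\mathcal K$.
\end{proof}

\section*{References}

\begin{description}
\item[BG] Christoph Berkholz and Martin Grohe, ``Linear Diophantine Equations,
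Group CSPs, and Graph Isomorphism'', SODA 2017; arXiv:1607.04287.

\item[CFI] Jin-Yi Cai, Martin F\"urer and Neil Immerman, ``An Optimal Lower
Bound on the Number of Variables for Graph Identification'', Combinatorica 12
(1992), 389--410.

\item[CM] H. S. M. Coxeter and W. O. J. Moser, ``Generators and Relations for
Discrete Groups'', 4th edition, Springer, 1980.

\item[D1] Anatole Dahan, ``Group Order Logic'', LICS 2025; arXiv:2505.15359.

\item[D2] Anatole Dahan, ``Subgroup Accessibility in Group Order Logic'',
arXiv:2609.00499, 2026.

\item[DGHKP] Anuj Dawar, Erich Gr\"adel, Bjarki Holm, Eryk Kopczy\'nski and Wied
Pakusa, ``Definability of Linear Equation Systems over Groups and Rings'',
Logical Methods in Computer Science 9(4), 2013.

\item[DGL] Anuj Dawar, Erich Gr\"adel and Moritz Lichter, ``Limitations of the
Invertible-Map Equivalences'', Journal of Logic and Computation 33 (2023).

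\item[DGP] Anuj Dawar, Erich Gr\"adel and Wied Pakusa, ``Approximations of
Isomorphism and Logics with Linear-Algebraic Operators'', ICALP 2019;
arXiv:1902.06648.

\item[DM] John D. Dixon and Brian Mortimer, ``Permutation Groups'', Springer,
1996.

\item[G] Yuri Gurevich, ``Logic and the Challenge of Computer Science'', in
``Current Trends in Theoretical Computer Science'', Computer Science Press,
1988, 1--57.

\item[Gk] Asterios Gkantzounis, ``Cohomological $k$-Equivalence Does Not Capture
Graph Isomorphism'', arXiv:2611.26672, 2026.

\item[GLS] Daniel Gorenstein, Richard Lyons and Ronald Solomon, ``The
Classification of the Finite Simple Groups, Number 3'', American Mathematical
Society, 1998.

\item[GP] Erich Gr\"adel and Wied Pakusa, ``Rank Logic is Dead, Long Live Rank
Logic!'', Journal of Symbolic Logic 84 (2019); arXiv:1503.05423.

\item[GS] Yuri Gurevich and Saharon Shelah, ``On Finite Rigid Structures'',
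Journal of Symbolic Logic 61 (1996), 549--562.

\item[KS] Hans Kurzweil and Bernd Stellmacher, ``The Theory of Finite Groups'',
Springer, 2004.

\item[L] Moritz Lichter, ``Separating Rank Logic from Polynomial Time'', Journal
of the ACM 70 (2023).

\item[M] Attila Mar\'oti, ``On the Orders of Primitive Groups'', Journal of
Algebra 258 (2002), 631--640.

\item[O] OpenAI, ``Choiceless Polynomial Time with Counting Does Not Capture
Polynomial Time'', preprint, github.com/openai/math, September 2026.

\item[P] Wied Pakusa, ``Linear Equation Systems and the Search for a Logical
Characterisation of Polynomial Time'', PhD Thesis, RWTH Aachen University, 2015.
\end{description}

\end{document}
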